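\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On a splitting criterion of Das}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. K. Das proved that, over a smooth affine $\Fp$-algebra $R$ of dimension $d\geq 3$ with $p\neq 2$, a projective module $P$ of rank $d-1$ with trivial determinant has a free summand of rank one exactly when it maps onto a complete intersection ideal of height $d-1$. We give a short proof, in which an identity for determinants takes the place of Euler class groups, zero cycles and patching. The argument also shows that smoothness is unnecessary when $d\geq 4$.
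\end{abstract}

\maketitle

\section{Introduction}
This article gives a new proof of a splitting criterion for projective modules, and extends the criterion to singular algebras. We say that a projective $R$-module $P$ \emph{splits} if $P\simeq Q\oplus R$ for some $Q$, that is, if there is a surjection $P\sur R$. The least number of generators of an ideal $J$ is denoted by $\mu(J)$.

\medskip

\noindent
{\bf 1. The splitting problem:} The following conjecture grew out of a question in \cite{mu2}.

\begin{conjecture}[Murthy]
A projective module of rank $d-1$ over a smooth affine algebra of dimension $d$ over an algebraically closed field splits if and only if its top Chern class is zero.
\end{conjecture}

Asok and Fasel \cite{af1,af2} proved it for $d=3,4$ in characteristic different from $2$, and Asok, Bachmann and Hopkins \cite{abh} for all $d$ in characteristic zero. These proofs use motivic homotopy theory. Over $\Fp$, Das obtained the following criterion in every dimension \cite[Theorem 1.7]{d1}; see also \cite{d2}. This is the theorem which we reprove (see (\ref{smooth}) in the text).

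\begin{theorem}[Das]\label{main}
Suppose that $p\neq 2$ and that $R$ is a smooth affine $\Fp$-algebra of dimension $d\geq 3$. A projective $R$-module $P$ of rank $d-1$ with trivial determinant splits if and only if it maps onto an ideal $J\subset R$ of height $d-1$ with $\mu(J)=d-1$.
\end{theorem}

\noindent
{\bf 2. The method:} Das deduces (\ref{main}) from a theory of Euler classes in codimension $d-1$. One can bypass the Euler class group by combining \cite[4.4, 6.3]{d1}, but those two results still need a good deal. They use the vanishing of $SK_1$ for curves and the freeness of projective modules with trivial determinant on singular surfaces, both drawn from \cite{ks}. They also use a lifting theorem for symplectic matrices ($d=3$), Rao's theorem \cite{ra} on unimodular polynomial rows ($d=4$), Quillen patching ($d=3,4$), and the homotopy theorem of Mandal and Sridharan \cite{mrs} ($d\geq 5$).

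We use none of these, and one argument covers all $d\geq 3$. Put $n=d-1$ and factor the surjection $P\sur J$ as
$$P\xrightarrow{\ \phi\ }R^n\xrightarrow{\ a\ }J,$$
where $a$ is a row of generators of $J$. If $b$ is a unimodular row congruent to $a$ modulo $\det\phi$, then $b\phi:P\to R$ is surjective (\ref{basic}). To find such a $b$, we alter $\phi$ by a Koszul relation. This moves $\det\phi$ through a coset of a large ideal (\ref{vary}). If $\det\phi\equiv 1$ modulo $J$, a single stable range reduction then gives $b$ by a formula (\ref{sub}). The congruence $\det\phi\equiv 1$ is obtained by completing one unimodular row on a threefold (\ref{det}).

Beyond textbook results we quote two theorems, each of which is also an input to \cite{d1}: Vaserstein's bound on the stable range, and the threefold case of the theorem of Fasel, Rao and Swan. The latter is in turn a consequence of the case $d=3$ of (\ref{main}), so every proof has to quote it or reprove it (\ref{needed}).

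Several ideas are borrowed. Comparing two surjections through a lift $\phi$, and working on the locus where $\phi$ degenerates, goes back to Mohan Kumar \cite{mo} and Murthy \cite{mu1}. Mandal \cite{ma} has applied their method in rank $d-1$. Trivializing $P$ modulo $n-1$ generators of $J$ and then moving the remaining generator to $1$ is the plan of the subtraction principles in \cite{mrs,brs,d1}. The correction of a determinant by a completable row of length three comes from Sridharan \cite{rs}, and Das \cite[6.3]{d1} combined it with \cite{frs}. Our contribution is to carry out this plan by means of (\ref{basic}) and (\ref{vary}).

\medskip

\noindent
{\bf 3. Singular algebras:} Das removed the smoothness hypothesis when $5\leq d\leq p$ \cite[6.9]{d1}. Mandal \cite[3.2]{ma} proved the `if' part for reduced algebras with $4\leq d\leq p$, with no condition on the determinant. In both cases the bound $d\leq p$ comes from the cancellation theorem of \cite{dk}. One more paragraph added to our proof gives the following (see (\ref{singular})).

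\begin{theorem}
If $d\geq 4$ and $p\neq 2$, then the conclusion of (\ref{main}) holds for every affine $\Fp$-algebra $R$ of dimension $d$.
\end{theorem}

\section{Some preliminary results}
Throughout, $k=\Fp$, and an affine algebra is a finitely generated commutative $k$-algebra. Projective modules are finitely generated. Upper bounds on dimension allow the zero ring and the empty set. Here are the two theorems which we quote.

\begin{theorem}[Vaserstein, {\cite[17.3]{sv}}]\label{sr}
An affine algebra $A$ has stable range at most $\max\{2,\dim A\}$. That is, if $(a_1,\ldots,a_n)$ is a unimodular row over $A$ and $n>\max\{2,\dim A\}$, then $(a_2+c_2a_1,\ldots,a_n+c_na_1)$ is unimodular for some $c_2,\ldots,c_n\in A$.
\end{theorem}

\begin{theorem}[Fasel--Rao--Swan, {\cite[7.5]{frs}}]\label{frs}
Let $p\neq 2$ and let $B$ be a smooth affine algebra of dimension at most $3$. Every unimodular row of length three over $B$ is the first row of a matrix in $SL_3(B)$.
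\end{theorem}

In \cite{frs} this is stated as the freeness of stably free modules of rank two in dimension $3$. For a connected component of smaller dimension, adjoin variables and afterwards set them equal to zero.

We need two standard lemmas on general position. The first is a form of Swan's Bertini theorem \cite{sw}.

\begin{lemma}\label{bertini}
Let $A$ be an affine algebra of dimension at most $d$, and let $(z,f_1,\ldots,f_m)$ be a unimodular row over $A$ such that $A_z$ is smooth. For suitable $c_i\in A$, the algebra $B=A/(f_1+c_1z,\ldots,f_m+c_mz)$ is smooth of dimension at most $d-m$.
\end{lemma}

\begin{proof}
Algebra generators of $A$, together with $f_1/z$, embed $\Spec A_z$ as a locally closed subscheme of an affine space. By Bertini's theorem \cite[6.3]{jo}, a general hyperplane section is smooth of dimension at most $d-1$. Up to a unit of $A_z$, its equation is $f_1+c_1z$ with $c_1\in A$. Pass to $A/(f_1+c_1z)$ and repeat with $f_2,\ldots,f_m$. In the end $B_z$ is smooth of dimension at most $d-m$, and $z$ is a unit in $B$.
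\end{proof}

\begin{lemma}\label{count}
Let $U$ be a $k$-scheme of finite type with $\dim U\leq d$. Let $Z\subset U\times\mathbb A^N$ be a closed set whose fibre over each closed point of $U$ has dimension at most $N-2$. Then the fibre of $Z$ over some $t\in k^N$ has dimension at most $d-2$.
\end{lemma}

\begin{proof}
We have $\dim Z\leq d+N-2$, and a general fibre of $Z\to\mathbb A^N$ has dimension at most $\dim Z-N$.
\end{proof}

We use prime avoidance in the following form \cite[Theorem 124]{ka}: if an ideal $Ax+I$ lies in none of finitely many primes of $A$, then some element of $x+I$ lies in none of them.

\section{A subtraction principle}
From now on, $R$ is an affine algebra of dimension $d=n+1\geq 3$, and $P$ is a projective $R$-module of rank $n$ with a fixed isomorphism $\wedge^nP\simeq R$. In this section $R$ may be singular and $p$ is arbitrary.

We regard a map $\phi:P\to R^n$ as a column of elements $\phi_1,\ldots,\phi_n$ of $P^*=\operatorname{Hom}(P,R)$. Its determinant
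$$\det\phi=[\phi_1,\ldots,\phi_n]\in R$$
is multilinear and alternating in the $\phi_i$. The map $\phi$ is bijective at a maximal ideal $\m$ exactly when $\det\phi\notin\m$. For a row $a=(a_1,\ldots,a_n)$ over $R$, we write $\gen a$ for the ideal generated by its entries, and $a\phi=\sum a_i\phi_i\in P^*$.

\begin{definition}
The pair $(a,\phi)$ is \emph{admissible} if $a\phi(P)+R\det\phi=R$.
\end{definition}

\begin{lemma}\label{basic}
Let $(a,\phi)$ be admissible and let $s=\det\phi$. Then:
\begin{enumerate}
\item $a\phi(P)=\gen a$;
\item $(b,\phi)$ is admissible for every row $b\equiv a$ modulo $s$;
\item $(aG,G^{-1}\phi)$ is admissible for every $G\in SL_n(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $a\phi(P)\subset\gen a$. Localize at a maximal ideal $\m$. If $s\notin\m$, the two ideals agree because $\phi_\m$ is bijective. If $s\in\m$, the smaller one is the unit ideal. This proves (1). For (2), note that $b\phi\equiv a\phi$ modulo $s$. In (3), neither the composite nor the determinant changes.
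\end{proof}

Thus we may add to any entry of $a$ multiples of $s$ and of the other entries, and still have an admissible pair with determinant $s$. We now vary the determinant.

\begin{lemma}\label{vary}
Let $(a,\phi)$ be admissible and let $J=\gen a$. After replacing $(a,\phi)$ by another admissible pair, without changing $J$ or the class of $s=\det\phi$ modulo $J$, there is an ideal $I$ such that:
\begin{enumerate}
\item for each $h\in I$, there is an admissible pair $(a,\phi')$ with $\det\phi'=s+h$;
\item $a_1s\in I$;
\item $\dim R/(I+Rs)\leq n-1$, and $I+Rs=R$ if $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=a\phi$. Since $\alpha(P)=J$, any change of the pair which preserves $\alpha$ and the class of $s$ modulo $J$ also preserves admissibility and the ideal $\gen a$. Define
$$I=\{[\alpha,\lambda,\phi_3,\ldots,\phi_n]:\lambda\in P^*\}\subset J.$$
For $\lambda\in P^*$, let $\phi'$ have the components $\phi_1-a_2\lambda,\ \phi_2+a_1\lambda,\ \phi_3,\ldots,\phi_n$. Then $a\phi'=\alpha$ and
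$$\det\phi'=s+[a_1\phi_1+a_2\phi_2,\lambda,\phi_3,\ldots,\phi_n]=s+[\alpha,\lambda,\phi_3,\ldots,\phi_n].$$
This gives (1). Taking $\lambda=\phi_2$ in the definition of $I$ gives (2). These two properties hold for every admissible pair, and it remains to secure (3).

A closed point $x$ lies in $V(I)$ exactly when $\alpha,\phi_3,\ldots,\phi_n$ are linearly dependent in the fibre $P^*(x)$. If $n=2$, this says that $V(I)=V(J)$, which misses $V(s)$. Let $n\geq 3$. We make two general choices.

First, replace $a_i$ by $a_i+\sum_{j\geq 3}t_{ij}a_j$ for $i=1,2$, where $t_{ij}\in k$, and adjust $\phi$ as in (\ref{basic}(3)). At a closed point $x\notin V(J)$, the set of $t$ for which both new entries vanish is empty or an affine subspace of codimension two. By (\ref{count}) we may therefore assume that
$$\dim\big(V(a_1,a_2)\setminus V(J)\big)\leq n-1.$$

Second, let $w_1,\ldots,w_m$ generate $a_1P^*+a_2P^*$, and replace $\phi_i$ by $\phi_i+\sum_ju_{ij}w_j$ for $i\geq 3$, where $u_{ij}\in k$. Write the increment of $\phi_i$ as $a_1\beta_i+a_2\gamma_i$. Subtract $\sum_{i\geq 3}a_i\beta_i$ from $\phi_1$ and $\sum_{i\geq 3}a_i\gamma_i$ from $\phi_2$. Then $\alpha$ is unchanged, and so is $\phi$ modulo $J$. At a closed point $x\notin V(a_1,a_2)$, we have $\alpha(x)\neq 0$ and the $w_j(x)$ span $P^*(x)$. So the images of the new $\phi_3,\ldots,\phi_n$ in $P^*(x)/k\alpha(x)$ define a surjective affine-linear map from the space of parameters $u$ to the space of $(n-1)\times(n-2)$ matrices. The matrices of rank less than $n-2$ have codimension two. By (\ref{count}) we may therefore also assume that
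$$\dim\big(V(I)\setminus V(a_1,a_2)\big)\leq n-1.$$
As $V(s)$ misses $V(J)$, the set $V(I+Rs)$ lies in the union of the two displayed sets. This proves (3).
\end{proof}

\begin{theorem}[Subtraction principle]\label{sub}
If there is an admissible pair $(a,\phi)$ with $\det\phi\equiv 1$ modulo $\gen a$, then $P$ splits.
\end{theorem}

\begin{proof}
Take $J$, $s$ and $I$ as in (\ref{vary}); we still have $1-s\in J$. The row $a$ is unimodular over $R/(I+Rs)$. By (\ref{vary}(3)) and (\ref{sr}), there are $c_2,\ldots,c_n\in R$ such that
$$L+I+Rs=R,\quad\text{where } L=(a_2+c_2a_1,\ldots,a_n+c_na_1).$$
(If $n=2$, take $c_2=0$.) Multiplying by $a_1$ and using $a_1s\in I$, we get $a_1\in L+I$. Hence $1-s\in J=L+Ra_1\subset L+I$. By (\ref{vary}(1)), there is an admissible pair $(a,\phi')$ whose determinant $s'$ is congruent to $1$ modulo $L$. Put
$$b=a+s'(1-a_1)\,(1,-c_2,\ldots,-c_n).$$
For $i\geq 2$ we have $b_i+c_ib_1=a_i+c_ia_1$, so $L\subset\gen b$. Also $b_1\equiv 1$ modulo $L$. Therefore $\gen b=R$. Since $b\equiv a$ modulo $s'$, the map $b\phi':P\to R$ is surjective by (\ref{basic}).
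\end{proof}

\section{Applications I: splitting and complete intersections}
We first remove the condition on the determinant from (\ref{sub}). Let $\Sigma\subset R$ be the ideal of the singular locus. For (\ref{main}) one only needs the case $\Sigma=R$, in which the condition on $\Sigma$ below is empty.

\begin{proposition}\label{det}
Let $p\neq 2$. If there is an admissible pair $(a,\phi)$ with $\Sigma+(a_3,\ldots,a_n)=R$, then $P$ splits.
\end{proposition}

\begin{proof}
Let $s=\det\phi$. The ideal $(a_3,\ldots,a_n)$ is comaximal with both $\Sigma$ and $(s,a_1,a_2)$. So there is $z\in\Sigma\cap(s,a_1,a_2)$ such that $(z,a_3,\ldots,a_n)$ is unimodular. By (\ref{basic}) we may add multiples of $z$ to $a_3,\ldots,a_n$. By (\ref{bertini}) we may thus assume that $B=R/(a_3,\ldots,a_n)$ is smooth of dimension at most $3$.

Put $J=\gen a$ for this new row, and choose $v\in R$ with $vs\equiv 1$ modulo $J$. Over $B$ the row $(v,a_1,a_2)$ is unimodular, so by (\ref{frs}) it is the first row of some $g\in SL_3(B)$. By Cramer's rule it is the cross product of the last two columns of $g^{-1}$. If these columns are $(b_1,x_1,y_1)^t$ and $(b_2,x_2,y_2)^t$, this means that, over $B$,
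$$(a_1,a_2)=(b_1,b_2)N\quad\text{and}\quad \det N=v,\quad\text{where } N=\begin{pmatrix}-y_2&x_2\\ y_1&-x_1\end{pmatrix}.$$
Lift $b_1$, $b_2$ and $N$ to $R$, and put $b=(b_1,b_2,a_3,\ldots,a_n)$. Then
$$a=bG\quad\text{for some}\quad G=\begin{pmatrix}N&0\\ *&1_{n-2}\end{pmatrix}\in M_n(R).$$
Let $\psi=G\phi$. The map $b\psi=a\phi$ has image $J$, and $\det\psi\equiv vs\equiv 1$ modulo $J$. Hence $(b,\psi)$ is admissible, and $\gen b=J$ by (\ref{basic}(1)). Now (\ref{sub}) applies to $(b,\psi)$.
\end{proof}

We can now prove Theorem \ref{main}.

\begin{theorem}\label{smooth}
Let $p\neq 2$ and let $R$ be smooth. Then $P$ splits if and only if it maps onto an ideal $J$ of height $n$ with $\mu(J)=n$.
\end{theorem}

\begin{proof}
Let $\alpha:P\sur J=\gen a$ be given, where $a$ has length $n$ and $J$ has height $n$. As $P$ is projective, $\alpha=a\phi$ for some $\phi:P\to R^n$. Let $\m\supset J$ be a maximal ideal. By Krull's height theorem $J_\m$ needs $n$ generators, so $a$ induces an isomorphism $(R/\m)^n\simeq J/\m J$. Hence $\phi$ is surjective modulo $\m$, and $\det\phi\notin\m$. Thus $(a,\phi)$ is admissible, and $P$ splits by (\ref{det}).

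Conversely, let $\phi_1:P\sur R$ be given, and let $\m$ be a maximal ideal of height $d$. Choose $\phi_2,\ldots,\phi_n\in P^*$ with $s=\det\phi\notin\m$. For $e=(1,0,\ldots,0)$, the pair $(e,\phi)$ is admissible. Take $b_0\in\m$ with $b_0\equiv 1$ modulo $s$. Since $Rb_0+s\m=\m$, some $b_1\in b_0+s\m$ avoids the minimal primes of $R$. For $i=2,\ldots,n$ in turn, choose $b_i\in s\m$ outside the minimal primes over $(b_1,\ldots,b_{i-1})$. This is possible because such a prime contains neither $\m$ (its height is less than $d$) nor $s$ (it contains $b_1$). The ideal $\gen b\subset\m$ has height $n$, and so $\mu(\gen b)=n$. As $b\equiv e$ modulo $s$, we have $b\phi(P)=\gen b$ by (\ref{basic}).
\end{proof}

\begin{remark}
The Bertini step in (\ref{det}) changes the ideal $\gen a$, and this freedom is needed. If $d\geq 4$ and the given complete intersection $J$ lies in the square of a maximal ideal, then $R/(a_3,\ldots,a_n)$ is singular for every choice of $n$ generators of $J$. So one cannot always reach a smooth threefold with $J$ held fixed, as is done in the proof of \cite[6.3]{d1}.
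\end{remark}

\begin{remark}\label{needed}
The case $d=3$ of (\ref{main}) implies (\ref{frs}). Let $(v,a_1,a_2)$ be a unimodular row over a smooth threefold. After adding multiples of $v$ to $a_1$ and $a_2$, the ideal $(a_1,a_2)$ has height two or is the unit ideal. The kernel of the row has rank two and trivial determinant, and the first projection maps it onto $(a_1,a_2)$. So the kernel splits, and is therefore free.
\end{remark}

\section{Applications II: singular algebras}
In the proof of (\ref{smooth}), smoothness served only to meet the condition on $\Sigma$ in (\ref{det}). When $d\geq 4$ we can always arrange this condition.

\begin{theorem}\label{singular}
Let $p\neq 2$ and let $R$ be any affine algebra of dimension $d=n+1\geq 4$. Then $P$ splits if and only if it maps onto an ideal $J$ of height $n$ with $\mu(J)=n$.
\end{theorem}

\begin{proof}
By the proof of (\ref{smooth}), it is enough to show that $P$ splits if it has an admissible pair $(a,\phi)$. The pair stays admissible modulo the nilradical, and a surjection $P\sur R_{\rm red}$ lifts to a surjection $P\sur R$. So we may assume that $R$ is reduced, and then $\dim R/\Sigma\leq n$.

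Take $s$ and $I$ as in (\ref{vary}). There are finitely many primes $\mathfrak q\supset\Sigma$ with $\dim R/\mathfrak q=n$, and none of them contains $I+Rs$. Hence some element of $s+I$ avoids them all. By (\ref{vary}(1)) we may assume that $s$ itself does, so that $\dim R/(\Sigma+Rs)\leq n-1$. By (\ref{sr}), after adding multiples of $a_n$ to the other entries,
$$(a_1,\ldots,a_{n-1})+Rs+\Sigma=R.$$
Adding multiples of $a_1,\ldots,a_{n-1}$ and $s$ to $a_n$, we obtain $a_n\equiv 1$ modulo $\Sigma$. These changes are allowed by (\ref{basic}). As $n\geq 3$, we now have $\Sigma+(a_3,\ldots,a_n)=R$, and (\ref{det}) applies.
\end{proof}

\end{document}
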